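# An elementary proof of Kawarabayashi's conjecture on perfect $K_r^-$-packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooley, Kühn and Osthus determined the minimum degree that forces a perfect packing with copies of $K_r$ minus an edge, for $r\ge4$ and graphs of sufficiently large order. We give a short proof of their theorem that uses only vertex exchanges and double counting. With the Hajnal–Szemerédi theorem supplying the initial partition, the same proof works for every order, as Kawarabayashi conjectured.

## 1. Introduction

Let $K_r^-$ be the complete graph $K_r$ with one edge deleted. A *perfect $K_r^-$-packing* of a graph is a collection of vertex-disjoint copies of $K_r^-$ covering all its vertices.

**Theorem 1.** *Let $r\ge4$ and let $n$ be a positive multiple of $r$. Every graph $G$ on $n$ vertices with*
$$\delta(G)\ge\Big(1-\frac{r-1}{r(r-2)}\Big)n$$
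*has a perfect $K_r^-$-packing.*

Here $r(r-2)/(r-1)$ is the critical chromatic number of $K_r^-$.

**Previous results.** Kawarabayashi [4] conjectured Theorem 1 and proved the case $r=4$. Kühn and Osthus proved it with an additional term $o(n)$ in the degree bound [6], and their general packing theorem [7] reduces this term to a constant. Cooley, Kühn and Osthus [1] proved Theorem 1 for $n\ge n_0(r)$ and gave a construction showing that the degree bound is best possible.

The proof in [1] rests on the non-extremal packing theorem of [7], and hence on the regularity method. It combines that theorem with an analysis of the graphs having between $1$ and $r-2$ large, almost independent sets. I know of no other proof for general $r$.

**What is new.**

- We prove the theorem of [1], with $n_0=r^4$, without quoting any result. There is no regularity, blow-up, absorption or stability argument, and no division into extremal and non-extremal graphs.
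- We remove the assumption that $n$ is large. This is the only purpose for which we use the Hajnal–Szemerédi theorem.

**Outline.** In the complement of $G$, we need a partition into $r$-sets that each span at most one edge. We take a partition that is as close to this as possible, and suppose that some class $T$ spans two or more edges. Whenever an exchange of vertices fails to improve the partition, it forces edges to be present. We count these edges and contradict the degree bound. Section 3 does this for all $r\ge5$ at once. For $r=4$ one extra configuration arises, and Section 4 treats that case.

Two devices are borrowed from Kierstead and Kostochka's proof of the Hajnal–Szemerédi theorem [5]: counting vertices that have a unique neighbour in a class, and induction on the number of edges.

## 2. Notation and an initial partition

Let $H$ be the complement of $G$, with vertex set $V$. **From now on, edges, neighbours and independence refer to $H$.** Put
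$$n=rk,\qquad q=r-2,\qquad t=k/q,$$
where $t$ need not be an integer. The hypothesis of Theorem 1 says that
$$\Delta:=\Delta(H)\le k+t-1. \tag{1}$$

We write $e(X)$ for the number of edges inside $X$, $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $d(v,Y)$ for the number of neighbours of $v$ in $Y$. We abbreviate $(Y\setminus\{y\})\cup\{v\}$ to $Y-y+v$.

An $r$-set is called

- **good** if it spans at most one edge;
- **single** if it spans exactly one edge, whose two vertices are called the *ends* of the set;
- a **star** if it contains an independent $(r-1)$-set.

Every good set is a star. A star that is not good is **bad**. The edges of a bad star have a unique common vertex, its *centre*. Our task is to partition $V$ into $k$ good sets.

If $Y$ is good and $v\notin Y$, we say that $v$ *can replace* $y\in Y$ if $Y-y+v$ is good. The following is immediate from the definitions.

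**Observation 2.** *Let $Y$ be good, $v\notin Y$ and $d(v,Y)\le1$.*

(i) *If $Y$ is independent, then $v$ can replace every vertex of $Y$.*

(ii) *Suppose that $Y$ is single and that $v$ has a neighbour in $Y-a$ for each end $a$. Then $v$ has exactly one neighbour $c$ in $Y$, and $c$ is not an end. Replacing $c$ or either end by $v$ gives a single set.*

**Lemma 3.** *$V$ can be partitioned into $k$ stars.*

It suffices to find $k$ disjoint independent sets of size $q+1$, since we can then add one of the remaining $k$ vertices to each. Note that
$$n-q(k+t)=k. \tag{2}$$
We give two proofs, either of which suffices for the theorem of [1].

*Proof for all $k$.* The Hajnal–Szemerédi theorem [3] states that a graph of maximum degree less than $m$ can be partitioned into $m$ independent sets whose sizes differ by at most one. (See [2, 5] for short proofs.) Apply it with $m=\lfloor k+t\rfloor\ge k$. If some part has more than $q+1$ vertices, then all $m$ parts have at least $q+1$. Otherwise at least $n-qm\ge k$ parts have exactly $q+1$ vertices. ∎

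*Direct proof for $k\ge r^3$.* Partition $V$ into $n$ possibly empty independent sets of size at most $q+1$. Let $n_i$ be the number of parts of size $i$, and choose the partition so that $(n_0,n_1,\dots)$ is lexicographically largest.

Suppose that $n_{q+1}<k$. Then more than $k>q^3$ vertices lie in smaller parts. So for some $1\le j\le q$ there are $q+1$ parts $A_1,\dots,A_{q+1}$ of size $j$. Call $(x,A_i)$ a *fit* if $x\notin A_i$ and $A_i+x$ is independent. By (1), each $A_i$ belongs to at least $n-j(k+t)$ fits.

Let $B$ be a part, and put $h=|B|-\min(|B|,j)$. There is no matching of $h+1$ fits whose vertices lie in $B$. Indeed, transferring those vertices would make $B$ smaller than any of the affected parts was before, and so would increase $(n_0,n_1,\dots)$. Since $B\times\{A_1,\dots,A_{q+1}\}$ is a union of $q+1$ matchings, at most $(q+1)h$ fits have their vertex in $B$.

Comparing the two counts of fits gives $\sum_B\min(|B|,j)\le j(k+t)$. Hence
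$$n-n_{q+1}=\sum_B\min(|B|,q)\le\frac qj\sum_B\min(|B|,j)\le q(k+t).$$
By (2), this contradicts $n_{q+1}<k$. ∎

## 3. The case $r\ge5$

Call a partition of $V$ into $k$ stars *optimal* if it has as few bad classes as possible and, subject to this, as few single classes as possible. Suppose for a contradiction that optimal partitions have a bad class.

A **position** is an optimal partition together with a distinguished bad class $T=S+v$, where $v$ is the centre of $T$. Thus $S$ is independent and $d(v,S)\ge2$. We also call $v$ the centre of the position.

In every position, each class $Y\ne T$ has the following properties.

- **(a)** If $Y$ is good and $v$ can replace $y\in Y$, then $d(y,S)\ge2$.
- **(b)** If $Y$ is single and $a$ is an end, then $d(v,Y-a)\ge1$ and $d(a,S)\ge1$.
- **(c)** If $Y$ is bad with centre $a$, then $d(v,Y-a)\ge2$ and $d(a,S)\ge2$.

To see this, swap $v$ with $y$ or $a$. The two new classes are stars. By optimality, in (a) they are not both good, in (b) neither is independent, and in (c) neither is good.

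If $Y$ is good, $y\in Y$ and $e(Y-y+v)=e(Y)$, then swapping $v$ and $y$ gives another position, with centre $y$ and the same set $S$. We call such a swap a **move**.

Now fix a position as follows. First maximize the number $f$ of classes that contain no neighbour of $v$, and then minimize $e(T)$. Call a class **full** if it is independent and each of its vertices has at least two neighbours in $S$. Let $p$ be the number of full classes.

By (a)–(c) and Observation 2, a class $Y$ with $d(v,Y)\le1$ is either full, or single and as described in Observation 2(ii). The same is true in every position reached by moves. In particular, the $f$ classes with no neighbour of $v$ are full, so $f\le p$. A move does not change the number of full classes, because both swapped vertices have at least two neighbours in $S$.

We count the edges leaving $T$. Each full class receives at least $2r$ of them. Claim 1 gives a lower bound for all classes, and Claim 2 finds additional edges when $p$ is small.

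**Claim 1.** *Every class $Y\ne T$ satisfies $e(T,Y)\ge5$.*

*Proof.* Suppose that $e(T,Y)\le4$. If $d(v,Y)\le1$, then $v$ can replace at least three vertices of $Y$, and (a) gives $e(S,Y)\ge6$. So $d(v,Y)\ge2$.

Since $r\ge5$, some $y\in Y$ has no neighbour in $T$. For each neighbour $u\in S$ of $v$, the set $T-u+y$ is a star with one edge fewer than $T$. If $u$ had no neighbour in $Y$, then swapping $u$ and $y$ would either contradict optimality or give a position with the same $f$ and smaller $e(T)$. So every such $u$ has a neighbour in $Y$.

It follows that $d(v,Y)=2$, that $v$ has exactly two neighbours $u,u'$ in $S$, and that each of these has exactly one neighbour in $Y$. There are no other edges between $T$ and $Y$, and $T-u+y$ is good. We now reduce the number of bad classes, which is a contradiction.

- If $Y$ is independent, swap $u$ and $y$. Both new classes are good.
- If $Y$ is bad, then by (c) its centre is the neighbour of $u$. So $Y-y+u$ is a star, and again we swap $u$ and $y$.
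- If $Y$ is single, then by (b) the neighbours of $u$ and $u'$ in $Y$ are its two ends. Let $a$ be the end adjacent to $u$. If $a$ is adjacent to $v$, swap $a$ and $v$. Otherwise swap $a$ and $u$. In either case both new classes are good. ∎

**Claim 2.** *There is a set $C$, contained in the union of the single classes, such that $2|C|\ge q(k-t-2p)$ and*
$$e(T,Y)\ge5+2|C\cap Y|\quad\text{for every single class }Y. \tag{3}$$

*Proof.* Put
$$\beta=k-t-f-p,\qquad \gamma=k-t-2p,$$
so that $\gamma\le\beta$. If $\gamma\le0$, take $C=\emptyset$ and use Claim 1. So assume that $\gamma>0$.

Consider any position reached by zero or more moves, with centre $x$. Let $\sigma$ be the number of single classes in which $x$ has exactly one neighbour. At most $p+\sigma$ classes contain fewer than two neighbours of $x$. By the maximality of $f$, at most $f$ classes contain none. So $x$ has degree at least $2k-(p+\sigma)-f$, and (1) gives
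$$\sigma\ge\beta+1. \tag{4}$$

*Definition of $C$.* In our fixed position, let $L$ consist of

- all vertices of the $f$ classes with no neighbour of $v$, and
- one end of each single class in which $v$ has exactly one neighbour.

By (4), $|L|\ge\beta+rf$. Each $x\in L$ can be made the centre by one move, which changes only $T$ and the class of $x$. By (4) again, there are at least $\beta$ unchanged single classes $Y$ in which $x$ has exactly one neighbour $c$. Let $C$ be the set of all vertices $c$ that arise in this way, as $x$ ranges over $L$.

For such $x$, $Y$ and $c$, apply Observation 2(ii) and (a) in the position with centre $x$. They show that $c$ is not an end of $Y$, and that $c$ and both ends each have at least two neighbours in $S$. Also $d(v,Y)\ge1$ by (b). This proves (3) for the classes that meet $C$, and Claim 1 proves it for the others. Moreover, $C$ is disjoint from $L$, and
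$$e(L,C)\ge\beta(\beta+rf). \tag{5}$$

*Each $c\in C$ has few neighbours in $L$.* Take $x$ and $Y$ as above. Make two moves: swap $v$ with $x$, and then $x$ with $c$. The new position has centre $c$. From its $k$ classes, set aside

- the class $Y-c+x$;
- the $f$ classes that originally had no neighbour of $v$ (one of them may now contain $v$ in place of $x$);
- the classes with no neighbour of $c$, of which there are at most $f$.

At least $k-2f-1$ classes remain, including $S+c$. Each of them is either disjoint from $L$, or single and meets $L$ only in one end. So $c$ has a neighbour outside $L$ in each of them, by (b) in the latter case. It has at least two such neighbours in $S+c$. Thus $c$ has at least $k-2f$ neighbours outside $L$, and (1) gives $d(c,L)\le t+2f$. Together with (5), this yields
$$|C|\,(t+2f)\ge\beta(\beta+rf). \tag{6}$$

*The size of $C$.* Since $k=qt$, we have $(q-1)(t+2f)=(2\beta-\gamma)+2qf$. Using $\gamma(2\beta-\gamma)\le\beta^2$ and $\gamma\le\beta$, we obtain
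$$q\gamma\,(t+2f)\le\frac q{q-1}\,\beta(\beta+2qf)\le2\beta(\beta+rf).$$
The last step uses $q\le2(q-1)$ and $q^2\le(q-1)r$. Comparing with (6) gives $2|C|\ge q\gamma$. ∎

**The final count.** Since $|C|\ge0$, Claim 2 implies that $2|C|\ge(q-\frac12)(k-t-2p)$. Each full class receives at least $2r=5+(2q-1)$ edges from $T$. Hence, by Claims 1 and 2,
$$
\begin{aligned}
e(T,V\setminus T)&\ge5(k-1)+(2q-1)p+2|C|\\
&\ge5(k-1)+(q-\tfrac12)(k-t)\\
&=r(k+t)-5+\tfrac12(q-3)t\\
&\ge r\Delta .
\end{aligned}
$$
The equality uses $k=qt$ and $r=q+2$, and the last step uses $r\ge5$ and (1). But $T$ spans an edge, so $e(T,V\setminus T)<r\Delta$. This contradiction proves Theorem 1 for $r\ge5$.

## 4. The case $r=4$

Now (1) reads $\Delta\le\frac32k-1$. Suppose that $H$ has no partition into good sets, and choose such an $H$ with as few edges as possible.

Consider the partitions of $V$ into $k-1$ good sets and one further $4$-set $T$ that is a star or spans exactly two edges. Such a partition exists: delete an edge of $H$, take a partition into good sets, and restore the edge. By assumption, $T$ is never good. In this section, we call such a partition *optimal* if it has as few single classes as possible.

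**Step 1.** *In an optimal partition, $T$ is not a star.*

Suppose otherwise. Among the optimal partitions in which $T$ is a star, choose one that minimizes $e(T)$. Write $T=S+v$, where $v$ is the centre. We show that every other class $Y$ satisfies
$$7d+3e\ge24,\qquad\text{where } d=d(v,Y),\ e=e(S,Y). \tag{7}$$
This is clear if $d=4$, so let $d\le3$.

Suppose that $Y$ is single. After swapping $v$ with any $y\in Y$, the two new classes span at least three edges in total. Otherwise both would be good, or one would be independent and the other would span two edges, contrary to optimality. Summing over the four choices of $y$ gives $e+3d+2\ge12$. So $7d+3e\ge30-2d\ge24$.

Suppose that $Y$ is independent. Every vertex that $v$ can replace has at least two neighbours in $S$, since otherwise the swap makes all classes good. So $e\ge8$ if $d\le1$. If $d=2$, then $v$ can replace both its neighbours, so $e\ge4$. If $d=3$, then $e\ge1$: otherwise we could lower $e(T)$ by swapping a neighbour of $v$ in $S$ with the non-neighbour of $v$ in $Y$. This proves (7).

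Summing (7) over all $Y$ gives
$$24(k-1)\le7(\Delta-2)+3(3\Delta-2)\le24k-36,$$
a contradiction. ∎

So in every optimal partition, $T$ spans two disjoint edges. Step 1 also has the following consequence for each class $Y\ne T$.

> $(*)$ If $T\cup Y$ is split into two $4$-sets, one of which spans at most $e(Y)$ edges, then the other is not a star.

**Step 2.** *Suppose that a class $Y\neq T$ of an optimal partition has $e(T,Y)\le5$. Then $Y$ is independent, the vertices of $T$ have $3,0,1,1$ neighbours in $Y$ in some order, and $T\cup Y$ induces the disjoint union of $K_{1,4}$ and $K_3$.*

Note that if $x\in T$ and $y\in Y$ has no neighbour in $T-x$, then $T-x+y$ is single.

Suppose first that $Y=\{y_1,y_2,y_3,y_4\}$ is single, with ends $y_1,y_2$. For $i=1,2$ and every $x\in T$, the set $Y-y_i+x$ is a star. So $(*)$ forces $d(y_i,T)\ge2$. We may therefore assume that $d(y_3,T)=0$ and $d(y_4,T)\le1$. At least three vertices $x\in T$ are not adjacent to $y_4$. For each of them, $Y-y_3+x$ is not a star by $(*)$, so $x$ is adjacent to both $y_1$ and $y_2$. This gives $e(T,Y)\ge6$, a contradiction.

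Thus $Y$ is independent. If $y\in Y$ has no neighbour in $T-x$, then $Y-y+x$ is not good, so $d(x,Y-y)\ge2$. In particular, every $y\in Y$ has a neighbour in $T$, since otherwise $e(T,Y)\ge8$. Hence three vertices $y_1,y_2,y_3\in Y$ have exactly one neighbour in $T$. Each of these neighbours has at least three neighbours in $Y$, so they are all the same vertex $v$.

Let the edges of $T$ be $vu$ and $ww'$, and let $y_4$ be the fourth vertex of $Y$. The set $\{u,w,y_1,y_2\}$ is independent, so $\{v,w',y_3,y_4\}$ is not a star by $(*)$. This forces the edge $w'y_4$. By symmetry $wy_4$ is also an edge. We have now found all five edges between $T$ and $Y$, and they are as stated. ∎

**Step 3.** *The final count.*

Take an optimal partition. Since $e(T,V\setminus T)\le4\Delta-4<6(k-1)$, some class $Y$ is as in Step 2. Write
$$T\cup Y=\{v\}\cup I\cup K,$$
where $v$ is the centre of the $K_{1,4}$, $I$ is its set of four leaves, and $K$ is the triangle. Let $Z$ be any of the other $k-2$ classes, and put $d=d(v,Z)$. We show that
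$$W(Z):=6d+e(I,Z)+2e(K,Z)\ge24. \tag{8}$$

First, suppose that $v$ can replace $z\in Z$. Let $S$ consist of any two vertices of $I$ and any one vertex of $K$. Then $S$ is independent and $(I\cup K)\setminus S$ is single. So we may substitute $S+z$, $(I\cup K)\setminus S$ and $Z-z+v$ for the classes $T$, $Y$ and $Z$. The star $S+z$ cannot be good, so $d(z,S)\ge2$ for every such $S$. Hence
$$d(z,I)=4,\qquad\text{or}\qquad d(z,I)=d(z,K)=3. \tag{9}$$
By Step 1, the new partition has more single classes than an optimal one, so
$$e(Z-z+v)\ge e(Z). \tag{10}$$

Next, consider the twelve sets $T'$ consisting of $v$, one vertex of $I$ and two vertices of $K$. Each spans two edges and has an independent complement in $T\cup Y$, so each gives an optimal partition. By Step 2, $e(T',Z)\ge5$ always, and $e(T',Z)\ge6$ if $d=2$ or $Z$ is single. Each vertex of $I$ lies in three of the sets $T'$, and each vertex of $K$ lies in eight. Therefore
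$$4W(Z)=\sum_{T'}e(T',Z)+12d+e(I,Z).$$

We can now check (8).

- **$d\ge2$.** We have $4W(Z)\ge72+24$ if $d=2$, and $4W(Z)\ge60+36$ if $d\ge3$.

- **$d\le1$ and $Z$ is single.** By (10), $v$ has a neighbour in $Z-a$ for each end $a$. By Observation 2(ii), $d=1$ and $v$ can replace three vertices of $Z$. So $e(I,Z)\ge9$ by (9), and $4W(Z)\ge72+12+9=93$. As $W(Z)$ is an integer, (8) follows.

- **$d\le1$ and $Z$ is independent.** Now (9) holds for every $z\in Z$. Suppose that each of the $4-d$ non-neighbours $z$ of $v$ in $Z$ has a neighbour in $K$. Then each has $d(z,I)+2d(z,K)\ge6$, and (8) follows. Otherwise some $z\in Z$ has no neighbour in $K+v$. For each $x\in K$, the sets $I$ and $(K-x)\cup\{v,z\}$ are then good, so $Z-z+x$ is not. Hence $e(K,Z)\ge6$. Since $e(I,Z)\ge12$ by (9), again (8) holds.

Inside $T\cup Y$, the vertex $v$ has degree $4$, the vertices of $I$ have degree $1$, and those of $K$ have degree $2$. Summing (8) over all $Z$ therefore gives
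$$24(k-2)\le6(\Delta-4)+4(\Delta-1)+6(\Delta-2)=16\Delta-40\le24k-56.$$
This contradiction completes the proof of Theorem 1. ∎
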